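# A short proof of a quadratic degree bound for μ-bases of rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz proved that every rational surface parametrization of degree $d$ over an infinite field has a μ-basis of degree $O(d^{33})$, with better bounds in three special cases. We give a short, self-contained proof of his theorem and improve the general bound to $3d^2+d$. The proof of this bound uses only linear algebra over a polynomial ring in one variable.

## 1. Introduction

Let $k$ be an infinite field and $R=k[s,t]$. The degree of a vector of polynomials is the largest total degree of its entries. For $a=(a_0,\dots,a_m)\in R^{m+1}$ put
$$\operatorname{Syz}(a)=\{x\in R^{m+1} : x_0a_0+\dots+x_ma_m=0\}.$$

A *rational surface parametrization* is a vector $a\in R^4$ whose entries have gcd $1$. A *μ-basis* of $a$ is a triple of syzygies whose outer product, the vector of signed $3\times3$ minors, is a nonzero constant multiple of $a$. For $d=\deg a$, let
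$$\hat a_i=u^da_i(s/u,t/u),\qquad \hat I=(\hat a_0,\dots,\hat a_3)\subset k[s,t,u].$$

### Previous results

Chen, Cox and Liu [4] proved that μ-bases exist and are exactly the bases of $\operatorname{Syz}(a)$. They asked about the degrees of a minimal one. Deng, Chen and Shen [9] gave an algorithm without a degree bound. The first general bound is the following.

**Theorem (Cid-Ruiz [5]).** *A parametrization of degree $d$ has a μ-basis of degree*

* *(i) $O(d^{33})$ in all cases;*
* *(ii) $O(d^{22})$ if $\hat I$ has height $3$;*
* *(iii) $O(d^{12})$ if $\hat I$ is a general Artinian almost complete intersection;*
* *(iv) at most $d$ if $\hat I$ has projective dimension $1$.*

Part (iv) goes back to Cox [8]. The proof of (i)–(iii) uses bounds on regularity and Betti numbers, linkage, the Buchsbaum–Eisenbud structure theorem, the resolution of four general forms, and the effective Quillen–Suslin theorem of [3].

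Cortadellas Benítez, D'Andrea and Montoro obtained $O(d^{12})$ in [6], and then $O(d^8)$ in [7], when the ideal $(a_0,\dots,a_3)$ has a shape basis. More generally, [7] treats ideals generated by two polynomials. It also sharpens the explicit Quillen–Suslin estimate, which can be inserted into the argument of [5] to lower its exponents. Both papers rely on the effective Quillen–Suslin theorem. Parametrizations of degree at most two in one variable are treated in [1]. I know of no earlier general polynomial bound proved without effective Quillen–Suslin.

### What is new

**Theorem 1.** *Let $a\in R^{m+1}$ have degree $d$, with $\gcd(a_0,\dots,a_m)=1$. Then $\operatorname{Syz}(a)$ has a basis of $m$ vectors, each of degree at most $3d^2+d$.*

**Theorem 2.** *Every rational surface parametrization of degree $d$ has a μ-basis of degree at most $3d^2+d$. If $\hat I$ has projective dimension $1$, it has a μ-basis of degree at most $d$.*

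Theorem 2 contains all four parts of Cid-Ruiz's theorem. Freeness of $\operatorname{Syz}(a)$ is proved along the way, and no form of the Quillen–Suslin theorem is used.

The idea is to make $a_0$ monic in $t$, so that $(a_0,\dots,a_m)/(a_0)$ is a free $k[s]$-module of rank $d$. We build a basis of this module one vector at a time, by multiplying earlier vectors by $t$ and taking linear combinations. Constant coefficients suffice at all steps but at most one, so the degrees stay small. The syzygies are then read off by Cramer's rule.

The stepwise choice of vectors is adapted from control theory, specifically Hautus's proof of Heymann's lemma [12] and pole assignment over rings [10, 2]. The generation argument in Step 3 is of the kind used for border bases [13]. Lemma 4 is classical column reduction [11]. No result of these papers is assumed.

## 2. Two lemmas over $k[s]$

Put $A=k[s]$. A *prime* is a monic irreducible polynomial $p\in A$. A vector $v$ in a free $A$-module $Q$ of finite rank is *primitive* if $v\notin pQ$ for every prime $p$. Since $A$ is a principal ideal domain, this holds exactly when $v$ is part of a basis of $Q$.

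**Lemma 3.** *Let $V\subset Q$ be a $k$-subspace that is not contained in $pQ$ for any prime $p$. Then either $V$ contains a primitive vector, or the module $AV$ is generated by a primitive vector.*

*Proof.* If $AV$ has rank one, it is cyclic, and its generator is primitive by hypothesis.

Otherwise $AV$ has rank at least two. Choose $0\ne v\in V$. It lies in $pQ$ for only finitely many primes $p$. Since $k$ is infinite, $V$ is not a finite union of proper subspaces. So some $v'\in V$ lies in none of these $pQ$ and is linearly independent of $v$ over $A$.

If $v+\lambda v'\in pQ$ with $\lambda\in k$, then $p$ divides all $2\times2$ minors of $(v,v')$. This leaves finitely many possible $p$. Each occurs for at most one $\lambda$, since otherwise both $v$ and $v'$ would lie in $pQ$. Hence $v+\lambda v'$ is primitive for all but finitely many $\lambda$. ∎

**Lemma 4.** *An $A$-submodule of $R^m$ generated by finitely many vectors of degree at most $D$ has an $A$-basis of degree at most $D$.*

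*Proof.* Choose nonzero generators $x_j$ of degree at most $D$ with $\sum_j(1+\deg x_j)$ minimal. Suppose that $\sum c_jx_j=0$ is a nontrivial relation over $A$. Let $J$ be the set of indices for which $\deg(c_jx_j)$ is largest, and let $\lambda_j$ be the leading coefficient of $c_j$. Choose $h\in J$ with $\deg x_h$ largest. The top-degree terms of the relation cancel, so
$$x'=\sum_{j\in J}\lambda_j\,s^{\deg x_h-\deg x_j}\,x_j$$
has smaller degree than $x_h$. Replacing $x_h$ by $x'$, or deleting $x_h$ if $x'=0$, contradicts minimality. ∎

## 3. Proof of Theorem 1

The case $d=0$ is linear algebra over $k$, so let $d\ge1$.

### Step 1. Reduction modulo $a_0$

Renumber so that $\deg a_0=d$. After a substitution $s\mapsto s+\lambda t$ and a scaling, both of which preserve degrees, we may assume that $a_0$ is monic of degree $d$ in $t$. Then $R/(a_0)$ has the $A$-basis $1,t,\dots,t^{d-1}$. Define
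$$\varphi:R^m\to R/(a_0),\qquad \varphi(x)=x_1a_1+\dots+x_ma_m \bmod a_0,$$
and let $K$ be its kernel and $M$ its image.

Adjoining the coordinate $x_0=-(x_1a_1+\dots+x_ma_m)/a_0$ is a degree-preserving isomorphism $K\to\operatorname{Syz}(a)$. So it suffices to find a basis of $K$.

By Gauss's lemma the $a_i$ are coprime in $k(s)[t]$, so the ideal they generate in $R$ contains a nonzero element of $A$. Therefore $M\subset R/(a_0)\cong A^d$ is a free $A$-module of rank $d$.

For $y_1,\dots,y_d\in R^m$, let $\Delta(y_1,\dots,y_d)\in A$ be the determinant of $\varphi(y_1),\dots,\varphi(y_d)$ in the basis $1,t,\dots,t^{d-1}$. Taking the remainder modulo $a_0$ does not increase total degree. Hence the coefficient of $t^i$ in $\varphi(y)$ has degree at most $d+\deg y-i$, and
$$\deg\Delta(y_1,\dots,y_d)\le d^2-\binom d2+\sum_{j=1}^d\deg y_j. \tag{1}$$

### Step 2. A basis of $M$

Given vectors $w_1,w_2,\ldots\in R^m$, write
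$$W_j=Aw_1+\dots+Aw_j,\qquad W_j^+=A^m\oplus tW_j,$$
with $W_0=0$, and put $M_j=\varphi(W_j)$ and $M_j^+=\varphi(W_j^+)$. Call $w_1,\dots,w_n$ a *chain* if

* $w_{j+1}\in W_j^+$ for $0\le j<n$, and
* $\varphi(w_1),\dots,\varphi(w_n)$ is part of an $A$-basis of $M$.

A chain of length $j<d$ can be extended by any vector of $W_j^+$ whose image in the free module $M/M_j$ is primitive. Such a chain also satisfies
$$M_j^+\not\subset M_j+pM\qquad\text{for every prime }p. \tag{2}$$
Indeed, otherwise $M_j+pM$ would be stable under multiplication by $t$ and would contain $\varphi(A^m)$, so it would equal $M$. This is impossible because $M/M_j$ is free of positive rank.

**Claim.** *There is a chain $w_1,\dots,w_d$ with*
$$\sum_j\deg w_j\le\binom d2+d^2,\qquad \max_j\deg w_j\le d^2+d-1. \tag{3}$$

*Proof.* Take a longest chain $w_1,\dots,w_n$, possibly empty, with $\deg w_j\le j-1$ for all $j$. If $n=d$ we are done, so assume $n<d$.

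Let $g_1,\dots,g_{m+n}$ be the standard basis vectors of $A^m$ together with $tw_1,\dots,tw_n$. They generate $W_n^+$ and have degree at most $n$. By maximality of $n$, no $k$-linear combination of them has primitive image in $M/M_n$. By (2) and Lemma 3, the module $M_n^+/M_n$ is therefore generated by a primitive vector $v$ of $M/M_n$.

Write the image of $g_l$ in $M/M_n$ as $b_lv$, with $b_l\in A$. Number the $g_l$ so that $b_1$ has the largest degree, say $\beta$. The $b_l$ generate the unit ideal, so $\sum c_lb_l=1$ for some $c_l\in A$. We can take all $\deg c_l\le\beta$: reduce $c_2,c_3,\dots$ modulo $b_1$ and absorb the quotients into $c_1$, after which the equation itself bounds $\deg c_1$. Put
$$w_{n+1}=\sum_l c_lg_l,\qquad w_{j+1}=tw_j\quad(n<j<d).$$

We show by induction on $j$, for $n\le j<d$, that
$$w_1,\dots,w_{j+1}\text{ is a chain and }M_{j+1}=M_j^+. \tag{4}$$
For $j=n$ this holds because $w_{n+1}$ maps to $v$. For $j>n$ the induction hypothesis gives
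$$M_j^+=M_{j-1}^++A\varphi(tw_j)=M_j+A\varphi(w_{j+1})=M_{j+1}.$$
Now (2) says that $\varphi(w_{j+1})$ is primitive in $M/M_j$, which proves (4).

It remains to bound $\beta$. We have $\varphi(g_1)\equiv b_1\varphi(w_{n+1})$ modulo $M_n$. By (4), $tM_j\subset M_{j+1}$ for $n\le j<d$. Hence
$$\varphi(t^hg_1)\equiv b_1\varphi(w_{n+h+1})\pmod{M_{n+h}}\qquad(0\le h<d-n),$$
and column operations give
$$\Delta(w_1,\dots,w_n,\,g_1,tg_1,\dots,t^{d-n-1}g_1)=b_1^{\,d-n}\,\Delta(w_1,\dots,w_d)\ne0 .$$
The $j$-th argument on the left has degree at most $j-1$. By (1), the left side has degree at most $d^2$, so
$$(d-n)\beta\le d^2.$$
Since $\deg w_j\le j-1$ for $j\le n$ and $\deg w_j\le j-1+\beta$ for $j>n$, this proves (3). ∎

### Step 3. A basis of $K$

Fix a chain as in the Claim, and put
$$W=W_d,\qquad W^+=A^m\oplus tW,\qquad L=K\cap W^+.$$
By the definition of a chain, $W\subset W^+$ and $\varphi$ maps $W$ isomorphically onto $M$. So, as $A$-modules,
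$$R^m=W\oplus K,\qquad W^+=W\oplus L. \tag{5}$$
In particular $L$ has rank $(m+d)-d=m$ over $A$.

*Every $A$-basis of $L$ is an $R$-basis of $K$.* The $A$-module $W+RL$ contains $W+L=A^m+tW$. It therefore contains $A^m$ and is stable under multiplication by $t$, so it equals $R^m$. Since $RL\subset K$, (5) gives $RL=K$. Thus the $m$ vectors of an $A$-basis of $L$ generate $K$ over $R$. They are independent over $R$ because $K\supset a_0R^m$ has rank $m$.

*$L$ has an $A$-basis of degree at most $3d^2+d$.* Let $g$ run over the standard basis of $A^m$ and the vectors $tw_1,\dots,tw_d$. By (3), $\deg g\le d^2+d$. Write $\varphi(g)=\sum_j\gamma_j\varphi(w_j)$ with $\gamma_j\in A$. By (5), the vectors
$$g-\sum_j\gamma_jw_j$$
generate $L$ over $A$. Cramer's rule gives
$$\gamma_j\,\Delta(w_1,\dots,w_d)=\Delta(w_1,\dots,w_{j-1},g,w_{j+1},\dots,w_d).$$
Since $\Delta(w_1,\dots,w_d)$ is a nonzero polynomial, (1) and (3) yield
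$$\deg(\gamma_jw_j)\le d^2-\binom d2+\sum_{i=1}^d\deg w_i+\deg g\le 3d^2+d .$$
So $L$ is generated in degree at most $3d^2+d$, and Lemma 4 provides the required basis. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We include the proof of the following known fact (compare [4]).

**Lemma 5.** *Let $S$ be a polynomial ring over $k$, and let $f\in S^4$ have entries with gcd $1$. If $y_1,y_2,y_3$ is a basis of the syzygy module of $f$, then its outer product is $\alpha f$ for some $\alpha\in k^\times$.*

*Proof.* Both $f$ and the outer product are nonzero and orthogonal to the three independent vectors $y_i$. So the outer product is $\alpha f$ for a nonzero rational function $\alpha$. The gcd condition gives $\alpha\in S$.

If an irreducible $q\in S$ divided $\alpha$, the $y_i$ would be linearly dependent over the domain $S/(q)$. Then $\sum c_iy_i=qy$ for some $y\in S^4$ and some $c_i\in S$ not all divisible by $q$. But $y$ is a syzygy, and expanding it in the basis $y_i$ shows that $q$ divides every $c_i$. This contradiction shows that $\alpha\in k^\times$. ∎

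Theorem 1 with $m=3$ and Lemma 5 give the first assertion of Theorem 2, and hence parts (i), (ii) and (iii) of Cid-Ruiz's theorem.

Now suppose that $\hat I$ has projective dimension $1$. The syzygy module of $\hat a$ is then a finitely generated graded projective module of rank $3$. By the graded Nakayama lemma it has a homogeneous basis, say of degrees $\mu_1,\mu_2,\mu_3\ge0$.

The $\hat a_i$ have gcd $1$. Indeed, a common factor is homogeneous and becomes constant at $u=1$, so it is a scalar times a power of $u$. But $u$ does not divide $\hat a_i$ when $\deg a_i=d$. Lemma 5 now gives $\mu_1+\mu_2+\mu_3=d$.

Every syzygy of $a$ homogenizes to a syzygy of $\hat a$. Setting $u=1$ in the homogeneous basis therefore gives three generators of the rank-three module $\operatorname{Syz}(a)$, each of degree at most $d$. They form a basis, and hence a μ-basis by Lemma 5. This proves the second assertion, which is part (iv). ∎

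## 5. A complement: a linear bound in height three

The proof of Cid-Ruiz's theorem is now complete. In his cases (ii) and (iii), a direct argument gives more.

**Proposition 6.** *If $\hat I$ has height $3$, there is a μ-basis of degree at most $3d-2$.*

*Proof.* Since $k$ is infinite, after an invertible $k$-linear change of the $a_i$ we may assume that $\hat a_1,\hat a_2,\hat a_3$ is a regular sequence. The quotient by these forms has Hilbert series $(1+z+\dots+z^{d-1})^3$. Their ideal therefore contains every form of degree $3d-2$, in particular $u^{3d-2}-u^{2d-2}\hat a_0$.

Setting $u=1$ gives a vector $c=(1,c_1,c_2,c_3)$ of degree at most $2d-2$ with $c\cdot a=1$. Let $e_0,\dots,e_3$ be the standard basis of $R^4$. Then
$$c,\quad e_1-a_1c,\quad e_2-a_2c,\quad e_3-a_3c$$
is a basis of $R^4$, on which $x\mapsto x\cdot a$ takes the values $1,0,0,0$. So the last three vectors are a basis of $\operatorname{Syz}(a)$ of degree at most $3d-2$, and Lemma 5 applies. ∎

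I do not know whether the quadratic order in Theorem 1 is optimal.
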